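\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bm,bbm,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\ee}{\mathbbm{e}_2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Bloch--Okounkov theorem for congruence subgroups}
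\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ittersum proved that the $q$-brackets of shifted symmetric functions twisted
by roots of unity are quasimodular forms for a congruence subgroup. We give a
short proof which uses no quasi-Jacobi forms. An involution of Zagier yields a
recursion, and on a line this recursion involves only the Taylor series of the
Jacobi theta function at rational points. Independently, we derive van Ittersum's
theorem on Taylor coefficients of quasi-Jacobi forms from a single substitution.
\end{abstract}

\section{Introduction}
To a function $f\colon\Par\to\C$ on partitions one attaches its \emph{$q$-bracket}
\[
\langle f\rangle_q:=\frac{\sum_{\lambda\in\Par}f(\lambda)\,q^{|\lambda|}}
{\sum_{\lambda\in\Par}q^{|\lambda|}}\in\C[\![q]\!].
\]
Bloch and Okounkov \cite{BO00} showed that this is a quasimodular form for $\SL$
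when $f$ is a homogeneous shifted symmetric function. Van Ittersum \cite{vI23}
extended their theorem to congruence subgroups, by developing a theory of
meromorphic quasi-Jacobi forms in several variables. This suggests two questions.
\begin{enumerate}[\upshape(I)]
\item Can the theorem for congruence subgroups be proved without that theory?
\item Is there a direct route to the central result of that theory, the
quasimodularity of Taylor coefficients?
\end{enumerate}
We answer both affirmatively, by independent arguments. The first is our main
subject.

Throughout, $\tau$ lies in the upper half plane $\hh$, $\e(x)=e^{2\pi\ii x}$ and
$q=\e(\tau)$. The bottom row of $\gamma\in\SL$ is always called $(c,d)$, and
$\omega:=c\tau+d$. The sum of the entries of a vector $\bm a$ is $|\bm a|$.

\subsection{The Bloch--Okounkov theorem for congruence subgroups}
For $\Im z<0$ put $W_\lambda(z):=\sum_{i\ge1}\e((\lambda_i-i+\frac12)z)$. This
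differs from $1/(\e(z/2)-\e(-z/2))$ by a finite sum, so it continues
meromorphically to $\C$. For $a\in\Q$, define functions $Q_k(\cdot,a)$ on
partitions by
\begin{equation}\label{eq:Q}
\sum_{k\ge0}Q_k(\lambda,a)\,t^{k-1}:=\e(-\tfrac a2)\,
W_\lambda\bigl(a+\tfrac{t}{2\pi\ii}\bigr).
\end{equation}
They depend only on $a$ modulo $1$. For $a=0$ they are the usual shifted
symmetric functions, and the expansion begins
\begin{equation}\label{eq:Q2}
W_\lambda\bigl(\tfrac{t}{2\pi\ii}\bigr)
=\tfrac1t+\bigl(|\lambda|-\tfrac1{24}\bigr)t+O(t^2).
\end{equation}
Let $\Lambda^*(N)$ be the $\Q$-algebra generated by the $Q_k(\cdot,a)$ with
$k\ge1$ and $a\in\frac1N\Z$, where $Q_k(\cdot,a)$ has weight $k$. The main
theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{vI23}}]\label{thm:main}
Let $N\ge1$ and $\widehat N=\gcd(2,N)N$. If $f\in\Lambda^*(N)$ has weight $k$,
then $\langle f\rangle_q$ is a quasimodular form of weight $k$ for
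\[
\left(\begin{smallmatrix}\widehat N&0\\0&1\end{smallmatrix}\right)^{-1}
\Gamma(\widehat N)
\left(\begin{smallmatrix}\widehat N&0\\0&1\end{smallmatrix}\right)
=\Gamma_0(\widehat N^2)\cap\Gamma_1(\widehat N).
\]
\end{thm}

We obtain it from a transformation law for the monomials
$Q_{\bm k}(\cdot,\bm a):=\prod_iQ_{k_i}(\cdot,a_i)$. Write $f\mapsto f^\gamma$
for the action of $\SL$ on quasimodular forms of arbitrary level (see
Section~\ref{sec:setup}), and put
\[
\eps_\gamma(a):=\e\bigl(\tfrac a2(cda-c+d-1)\bigr).
\]

\begin{thm}\label{thm:law}
Let $\bm k\in\Z_{>0}^n$, $\bm a\in\frac1N\Z^n$ and $a=|\bm a|$.
\begin{enumerate}[\upshape(i)]
\item The series $\langle Q_{\bm k}(\cdot,\bm a)\rangle_q$ is a quasimodular form
of weight $|\bm k|$, and
\[
\langle Q_{\bm k}(\cdot,\bm a)\rangle_q^{\,\gamma}
=\eps_\gamma(a)\,\langle Q_{\bm k}(\cdot,d\bm a)\rangle_q
\qquad\text{for all }\gamma\in\Gamma_0(N).
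\]
\item If $a\notin\Z$, then
$\langle Q_{\bm k}(\cdot,\bm a)\rangle_q/\langle Q_1(\cdot,a)\rangle_q$ is a
quasimodular form of weight $|\bm k|-1$ for $\Gamma_1(N)$.
\end{enumerate}
\end{thm}

\begin{remark}
For $a\in\Z$ we have $\eps_\gamma(a)=(-1)^{a(c+1)(d+1)}=1$, since $c$ and $d$ are
not both even. In that case (i) gives quasimodularity for $\Gamma_1(N)$. Together
with (ii), this is \cite[Theorem 1.3]{vI23}.
\end{remark}

The law also covers the functions
$Q_k^{(m)}:=Q_k(\cdot,0)-\frac1m\sum_{r=0}^{m-1}\e(\frac rm)\,Q_k(\cdot,\frac{2r}m)$,
which for prime $m$ go back to Griffin, Jameson and Trebat-Leder \cite{GJT16}.

\begin{cor}[{\cite[Theorem 1.4]{vI23}}]\label{cor:gamma0}
The $q$-bracket of a polynomial of weight $k$ in the functions $Q_l^{(m)}$ with
$m\mid N$ is a quasimodular form of weight $k$ for $\Gamma_0(N^2)$.
\end{cor}

\subsection{Comparison with earlier proofs}
The proof in \cite{vI23} takes the Bloch--Okounkov formula for
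$\langle W(z_1)\cdots W(z_n)\rangle_q$ as input. It identifies this function as a
strictly meromorphic quasi-Jacobi form and then applies the general theorem on
Taylor coefficients. Earlier results of higher level, due to Eskin and Okounkov
\cite{EO06} and to Engel \cite{Eng21}, concern modified $q$-brackets and use
vertex operators. In level one, Zagier \cite{Zag16} gave a very short proof, and
Hong-Minh and Mozgovoy \cite{HM26} recently gave another by means of bosonic
traces.

Our proof is closest to Zagier's. The recursion in Lemma~\ref{lem:rec} is a form
of the Bloch--Okounkov formula, and the involution with which we prove it is his.
Lemma~\ref{lem:theta} is classical in substance; compare \cite{EZ85,KL81}. That
the recursion produces polynomials in $\theta^{(r)}/\theta$ is also used in
\cite[Section 3.2]{vI23}.

The simplification comes from restricting the recursion to a line \emph{before}
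solving it. In several variables, solving it creates denominators
$\theta(\sum_{i\in J}z_i)$, whose zeros obstruct a termwise expansion. On a line
with positive direction vector, these denominators are invertible Laurent series
in one variable. An induction then gives the weight, the level and holomorphy at
the cusps at once. The $n$-point function never has to be transformed, and the
only outside inputs are the classical facts listed in Section~\ref{sec:setup}.

\subsection{Taylor coefficients of quasi-Jacobi forms}
The answer to Question (II) is a short proof of the next theorem, whose notation
is explained in Section~\ref{sec:qjf}.

\begin{thm}[{\cite[Theorem 1.7]{vI23}}]\label{thm:taylor}
Let $\phi$ be a strictly meromorphic quasi-Jacobi form of weight $k$ with
orthogonal poles. Let $X\in M_{n,2}(\Q)$ and $\bm\ell\in\Z^n$.
\begin{enumerate}[\upshape(i)]
\item The Taylor coefficient $g^X_{\bm\ell}$ is a quasimodular form of weight
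$k+|\bm\ell|$ for $\Gamma_X$. It satisfies \eqref{eq:ell} and \eqref{eq:delta}.
\item The function $\Xi^X_{\bm\ell}$ in \eqref{eq:Xi} is a modular form of weight
$k+|\bm\ell|$ for $\Gamma_X$. It satisfies \eqref{eq:ell}.
\end{enumerate}
\end{thm}

We adapt the familiar device of multiplying a Jacobi form by a non-holomorphic
Gaussian, as in \cite{BF14,Oli14,Bri18}. The same computation gives converse
statements (Theorem~\ref{thm:equiv}).

Section~\ref{sec:cs} contains the complete proofs of Theorems~\ref{thm:main}
and~\ref{thm:law} and of Corollary~\ref{cor:gamma0}. Section~\ref{sec:qjf} is
needed only for Theorem~\ref{thm:taylor}.

\section{Quasimodularity for congruence subgroups}\label{sec:cs}

\subsection{Set-up}\label{sec:setup}
Let $\F=\Z+\frac12$ and
\[
\theta(\tau,z):=\sum_{\nu\in\F}(-1)^{\lfloor\nu\rfloor}\e(\nu z)\,q^{\nu^2/2},
\qquad \ee(\tau):=\tfrac1{12}-2\sum_{m,r\ge1}m\,q^{mr}.
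\]
Write $\theta^{(r)}=(\frac1{2\pi\ii}\frac{\partial}{\partial z})^r\theta$. We use
three classical facts \cite{Mum83,Zag08,KZ95}.
\begin{enumerate}[\upshape(a)]
\item The function $\theta(\tau,\cdot)$ vanishes exactly on $\Z\tau+\Z$, and
$\theta'(\tau,0)=\eta^3=q^{1/8}\prod_{m\ge1}(1-q^m)^3$.
\item With $\Theta:=\theta/\eta^3$, for all $\gamma\in\SL$ one has
\[
\Theta\Bigl(\gamma\tau,\frac z\omega\Bigr)
=\frac1\omega\,\e\Bigl(\frac{cz^2}{2\omega}\Bigr)\Theta(\tau,z),
\qquad \ee(\gamma\tau)=\omega^2\ee(\tau)+\frac{c\omega}{2\pi\ii}.
\]
\item The quasimodular forms of weight $k$ for a congruence subgroup $\Gamma$ are
the sums $\sum_rf_r\ee^r$, with $f_r$ a modular form of weight $k-2r$ for
$\Gamma$. The $f_r$ are unique.
\end{enumerate}
Let $M_k$ and $\widetilde M_k$ be the spaces of modular and quasimodular forms of
weight $k$ and arbitrary level. For $f=\sum_rf_r\ee^r\in\widetilde M_k$ put
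$f^\gamma:=\sum_r(f_r|_{k-2r}\gamma)\,\ee^r$. This action respects products, and
$f$ is quasimodular for $\Gamma$ if and only if $f^\gamma=f$ for all
$\gamma\in\Gamma$. We identify forms with their $q$-expansions.

Let $\LL_w$ be the space of formal Laurent series $\sum_mf_mt^m$ with
$f_m\in\widetilde M_{w+m}$ for all $m$. The following rules are immediate.
\begin{itemize}
\item $\LL_w\LL_{w'}\subseteq\LL_{w+w'}$ and
$\frac{d}{dt}\LL_w\subseteq\LL_{w+1}$.
\item Replacing $t$ by a non-zero multiple preserves $\LL_w$.
\item An element of $\LL_w$ with leading coefficient $1$ has its inverse in
$\LL_{-w}$.
\end{itemize}
The coefficientwise action of $\gamma$ commutes with all these operations.

\subsection{The theta function at a rational point}
For $b\in\Q$ consider the series
\[
\Theta_b(t):=\e(\tfrac b2)\,\Theta\bigl(\tau,b+\tfrac t{2\pi\ii}\bigr)
\in\C[\![q,t]\!],
\]
which depends only on $b$ modulo $1$. If $b\in\Z$, then $\Theta_b=t+O(t^3)$.
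Otherwise its constant term is $\e(b)-1+O(q)$, and by (a) this term has no zero
in $\hh$. In both cases let $\kappa_b$ be the reciprocal of the leading
coefficient, and put
\[
U_b:=\kappa_b\,\Theta_b=t^{v}+O(t^{v+1}),\qquad
v=v(b):=\begin{cases}1&b\in\Z,\\0&b\notin\Z.\end{cases}
\]

\begin{lem}\label{lem:theta}
One has $\kappa_b\in M_{1-v}$ and $U_b\in\LL_{-v}$. If $cb\in\Z$, then
\[
\kappa_b^\gamma=\eps_\gamma(b)\,\kappa_{db}\qquad\text{and}\qquad
U_b^\gamma=U_{db}.
\]
\end{lem}

\begin{proof}
Write $e^{-\ee t^2/2}\,\Theta_b(t)=\sum_ms_{b,m}(\tau)\,t^m$, so that
$\kappa_b=1/s_{b,v}$. Insert $z=b\omega+\frac t{2\pi\ii}$ in (b). The factors
$\exp(\pm ct^2/4\pi\ii\omega)$ coming from $\Theta$ and $\ee$ cancel. For every
$\gamma\in\SL$ this gives
\begin{equation}\label{eq:theta}
\sum_m(s_{b,m}|_{m-1}\gamma)\,t^m
=\e\bigl(\tfrac b2(1+cdb)\bigr)\frac{e^{-\ee t^2/2}}{\eta^3}
\sum_{\nu\in\F}(-1)^{\lfloor\nu\rfloor}\e(\nu db)\,
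q^{(\nu+cb)^2/2}\,e^{(\nu+cb)t}.
\end{equation}
If $cb\in\Z$, replacing $\nu$ by $\nu-cb$ yields
\begin{equation}\label{eq:s}
s_{b,m}|_{m-1}\gamma=\eps_\gamma(b)^{-1}s_{db,m}.
\end{equation}
In particular, $s_{b,m}$ is invariant under $\Gamma(2N^2)$ when $Nb\in\Z$.

Next, let $\gamma$ be arbitrary and let $\Im\tau\to\infty$. By \eqref{eq:theta},
\[
s_{b,m}|_{m-1}\gamma=O(|q|^{-\delta}),\qquad\text{where }
\delta:=\tfrac18-\tfrac12\min_{\nu\in\F}(\nu+cb)^2\ge0.
\]
For $m=v$ this is the exact order. Indeed, if $cb\notin\Z$, then $v=0$ and the
minimum is attained by a single $\nu$. If $cb\in\Z$, then $\delta=0$ and
$v(db)=v(b)$, and by \eqref{eq:s} the limit is non-zero.

Hence $\kappa_b$ and all $\kappa_bs_{b,m}$ are holomorphic on $\hh$ and at the
cusps, so they lie in $M_{1-v}$ and $M_{m-v}$ respectively. Since
$U_b=e^{\ee t^2/2}\sum_m\kappa_bs_{b,m}t^m$, the lemma follows from \eqref{eq:s}.
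\end{proof}

\subsection{Zagier's involution}
For a vector $\bm z$ and a set $J$ of indices, write $z_J=\sum_{i\in J}z_i$.

\begin{lem}\label{lem:rec}
For every finite set $I$ one has, as a formal series in $q$,
\[
\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,\theta^{(|I\setminus J|)}(\tau,z_J)\,
\Bigl\langle\prod_{i\in J}W(z_i)\Bigr\rangle_{\!q}=0.
\]
\end{lem}

\begin{proof}
The map $(\lambda,\nu)\mapsto S=\{\lambda_i-i+\frac12+\nu\mid i\ge1\}$ is a
bijection from $\Par\times\F$ onto the subsets of $\Z$ that are bounded above and
contain all sufficiently negative integers. (If such a set has elements
$s_1>s_2>\cdots$, then $s_i+i$ is non-increasing and eventually constant, and
its final value is $\nu+\frac12$.) Put
$W_S(z):=\sum_{s\in S}\e(sz)=\e(\nu z)W_\lambda(z)$. By \eqref{eq:Q2},
\[
W_S\bigl(\tfrac t{2\pi\ii}\bigr)
=\tfrac1t+\nu+\bigl(|\lambda|+\tfrac12\nu^2-\tfrac1{24}\bigr)t+O(t^2).
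\]
Adjoining $0$ to a set that does not contain it adds $1$ to $W_S$. It therefore
raises $\nu$ by one, and changes neither $|\lambda|+\frac12\nu^2$ nor $W_S-\nu$.
So the terms of
\[
\sum_{\lambda\in\Par,\ \nu\in\F}(-1)^{\lfloor\nu\rfloor}q^{|\lambda|+\nu^2/2}
\prod_{i\in I}\bigl(\e(\nu z_i)W_\lambda(z_i)-\nu\bigr)
\]
cancel in pairs, and each power of $q$ occurs in only finitely many of them.
Expand the product and divide by $\sum_\lambda q^{|\lambda|}$.
\end{proof}

\subsection{Restriction to a line}
\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $\gamma\in\Gamma_0(N)$ and fix $\bm x\in\Z_{>0}^n$. For
$J\subseteq\{1,\dots,n\}$ define elements of $\C[\![q]\!](\!(t)\!)$ by
\[
F_J(\bm a):=\Bigl\langle\prod_{i\in J}\sum_{k\ge0}
Q_k(\cdot,a_i)\,(x_it)^{k-1}\Bigr\rangle_{\!q},
\qquad P_J(\bm a):=\Theta_{a_J}(x_Jt)\,F_J(\bm a).
\]
If $J\ne\emptyset$, then $x_J>0$, so $\Theta_{a_J}(x_Jt)$ is invertible. Put
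$z_i=a_i+\frac{x_it}{2\pi\ii}$ in Lemma~\ref{lem:rec} and divide by $\eta^3$. For
non-empty $I\subseteq\{1,\dots,n\}$ this gives
\begin{equation}\label{eq:P}
P_I(\bm a)=-(-1)^{|I|}U_0^{(|I|)}(0)
-\sum_{\emptyset\ne J\subsetneq I}(-1)^{|I\setminus J|}\,
\frac{U_{a_J}^{(|I\setminus J|)}}{U_{a_J}}(x_Jt)\;P_J(\bm a),
\end{equation}
where superscripts denote derivatives in $t$. By Lemma~\ref{lem:theta}, the first
term lies in $\widetilde M_{|I|-1}$ and is fixed by $\gamma$. By the same lemma,
for $b\in\frac1N\Z$ the quotient $U_b^{(r)}/U_b$ lies in $\LL_r$ and is sent by
$\gamma$ to $U_{db}^{(r)}/U_{db}$. Induction on $|I|$ now gives
\[
P_I(\bm a)\in\LL_{|I|-1}\qquad\text{and}\qquad P_I(\bm a)^\gamma=P_I(d\bm a).
\]
Take $I=\{1,\dots,n\}$ and $v=v(a)$. Then
$F_I(\bm a)/\kappa_a=P_I(\bm a)/U_a(x_It)$ lies in $\LL_{n-1+v}$, and $\gamma$
again acts on it by replacing $\bm a$ with $d\bm a$. Its coefficient of $t^{k-n}$
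is
\[
\frac1{x_1\cdots x_n}\sum_{\bm k\in\Z_{\ge0}^n,\ |\bm k|=k}
g_{\bm k}(\bm a)\,x_1^{k_1}\cdots x_n^{k_n},
\qquad
g_{\bm k}(\bm a):=\frac{\langle Q_{\bm k}(\cdot,\bm a)\rangle_q}{\kappa_a}.
\]
Distinct monomials are linearly independent as functions on $\Z_{>0}^n$. Thus
$g_{\bm k}(\bm a)$ is a linear combination of finitely many such coefficients,
for various $\bm x$, with scalars that do not depend on $\bm a$. We conclude that
\[
g_{\bm k}(\bm a)\in\widetilde M_{|\bm k|-1+v}\qquad\text{and}\qquad
g_{\bm k}(\bm a)^\gamma=g_{\bm k}(d\bm a).
\]
Multiplying by $\kappa_a$ proves (i). For $n=1$, equation \eqref{eq:P} reads
$P_I=1$, so $\langle Q_1(\cdot,a)\rangle_q=\kappa_a$ when $a\notin\Z$. This
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\widehat N^2\mid c$ and $d\equiv1\pmod{\widehat N}$. Then
$d\bm a\equiv\bm a\pmod 1$, so it suffices to show that $\eps_\gamma(a)=1$ for
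$a=r/N$. In other words, the integer $cda^2-ca+(d-1)a$ should be even. For even
$N$ each of its three terms is even. For odd $N$, multiplication by $N^2$ shows
that it has the parity of $r(c+1)(d+1)$, which is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma0}]
Such a polynomial is a linear combination of sums
$\sum_{\bm s}\e(|\bm s|)\,Q_{\bm k}(\cdot,2\bm s)$, in which $s_i$ runs through
$\frac1{m_i}\Z/\Z$ for some $m_i\mid N$. For $\gamma\in\Gamma_0(N^2)$ one has
$\eps_\gamma(2|\bm s|)=\e((d-1)|\bm s|)$. So $\gamma$ sends the $q$-bracket of the
term $\bm s$ to that of the term $d\bm s$, and hence fixes the $q$-bracket of the
sum.
\end{proof}

\begin{remark}
The proof computes the brackets. For instance, \eqref{eq:P} with
$\bm a=(\frac12,\frac12)$ and the triple product give
\[
\langle Q_1(\cdot,\tfrac12)^2\rangle_q=(\log U_{1/2})''(0)
=\frac14+2\sum_{m\ge1}\frac{q^m}{(1+q^m)^2}=\frac14+2q-2q^2+\cdots.
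\]
\end{remark}

\section{Taylor coefficients of quasi-Jacobi forms}\label{sec:qjf}

\subsection{Quasi-Jacobi forms}
Fix a weight $k\in\Z$ and an index, given by a rational symmetric bilinear form
$B$ on $\C^n$. The columns of $X\in M_{n,2}(\Q)$ are written
$(\bm\lambda,\bm\mu)$, and similarly for $X'$. We consider polynomials
\[
\Phi(\tau,\bm z;Y,\bm\xi)=\sum_{i,\bm j}\phi_{i,\bm j}(\tau,\bm z)\,
Y^i\bm\xi^{\bm j}
\]
whose coefficients lie in the space of strictly meromorphic functions of
\cite[Section 2.1]{vI23}. Of that analytic condition we need only the following
part. For rational $\bm\lambda$ and real $\bm\mu$ not giving a pole, and for all
$C>0$,
\begin{equation}\label{eq:growth}
q^{B(\bm\lambda,\bm\lambda)}\phi_{i,\bm j}(\tau,\bm\lambda\tau+\bm\mu)
=O(e^{C\Im\tau})\qquad(\Im\tau\to\infty),
\end{equation}
understood as usual to be uniform for bounded $\Re\tau$.

\begin{defn}
The function $\phi=\phi_{0,\bm0}$ is a \emph{strictly meromorphic quasi-Jacobi
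form} with completion $\Phi$ if for all $\gamma\in\SL$ and $X'\in M_{n,2}(\Z)$
\begin{align}
\Phi\bigl(\gamma\tau,\tfrac{\bm z}\omega;\,\omega^2Y-\tfrac{c\omega}{2\pi\ii},\,
\omega\bm\xi-c\bm z\bigr)
&=\omega^k\,\e\bigl(\tfrac c\omega B(\bm z,\bm z)\bigr)\,\Phi,\label{eq:J1}\\
\Phi(\tau,\bm z+\bm\lambda'\tau+\bm\mu';Y,\bm\xi+\bm\lambda')
&=\e\bigl(-B(\bm\lambda'+\bm\mu',\bm\lambda'+\bm\mu')
-B(\bm\lambda',\bm\lambda'\tau+2\bm z)\bigr)\,\Phi.\label{eq:J2}
\end{align}
The poles of a function are \emph{orthogonal} if, for some $D\ge1$, they all lie
on the hyperplanes $z_i\in\frac1D(\Z\tau+\Z)$, $1\le i\le n$.
\end{defn}

In \cite{vI23} the variables stand for $Y=-1/(4\pi\Im\tau)$ and
$\bm\xi=\Im\bm z/\Im\tau$. These functions are algebraically independent over the
meromorphic functions, so the two descriptions agree.

For a polynomial $G(\tau;Y)$ in $Y$, put
$G|_w\gamma:=\omega^{-w}G(\gamma\tau;\omega^2Y-\frac{c\omega}{2\pi\ii})$. One
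calls $G$ an \emph{almost holomorphic modular form} for $\Gamma$ if it is
$\Gamma$-invariant and the coefficients of every $G|_w\gamma$, $\gamma\in\SL$,
are holomorphic and bounded at infinity. Quasimodular forms are the constant
terms of such $G$. On them $\partial/\partial Y$ induces an operator
$\delta_\tau$, whose kernel consists of the modular forms. With
$D_\tau=q\frac d{dq}$, the commutator $[\delta_\tau,D_\tau]$ is multiplication by
the weight \cite[Section 5.3]{Zag08}.

\begin{lem}\label{lem:poles}
If a quasi-Jacobi form $\phi$ has orthogonal poles, then so do all
$\phi_{i,\bm j}$.
\end{lem}

\begin{proof}
Let $\bm\lambda'\in\Z^n$. By \eqref{eq:J1} and \eqref{eq:J2}, the value of $\Phi$
at $Y=\frac c{2\pi\ii\omega}$, $\bm\xi=\frac{c\bm z-\bm\lambda'}\omega$ is a
holomorphic multiple of
$\phi(\gamma\tau,\frac{\bm z}\omega+\bm\lambda'\gamma\tau)$. So its poles lie on
the same family of hyperplanes. Lagrange interpolation, first in $\bm\lambda'$
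and then over $(c,d)=(0,1),(1,1),\dots$, writes each $\phi_{i,\bm j}$ as a
combination of these values with holomorphic coefficients.
\end{proof}

\subsection{The substitution}
From now on all $\phi_{i,\bm j}$ have orthogonal poles.

\begin{defn}
For $X\in M_{n,2}(\Q)$ define functions $\phi^X_{i,\bm j}(\tau,\bm t)$ by
\[
\sum_{i,\bm j}\phi^X_{i,\bm j}\,Y^i\bm\xi^{\bm j}
:=\e\bigl(B(\bm\lambda,\bm\lambda\tau+\bm\mu)\bigr)\,e^{2B(\bm\lambda,\bm t)}\,
\Phi\bigl(\tau,\bm\lambda\tau+\bm\mu+\tfrac{\bm t}{2\pi\ii};\,Y,\,
\bm\lambda+\bm\xi\bigr).
\]
Substitute $\bm\xi=Y\bm t$, multiply by a Gaussian, and expand at $\bm t=\bm0$:
\begin{equation}\label{eq:PhiX}
\Phi^X(\tau,\bm t;Y):=e^{YB(\bm t,\bm t)}\sum_{i,\bm j}\phi^X_{i,\bm j}\,
Y^{i+|\bm j|}\bm t^{\bm j}
=:\sum_{\bm\ell}G^X_{\bm\ell}(\tau;Y)\,\bm t^{\bm\ell}.
\end{equation}
The \emph{Taylor coefficients} of $\phi$ at $X$ are
$g^X_{\bm\ell}(\tau):=G^X_{\bm\ell}(\tau;0)$.
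\end{defn}

Each $G^X_{\bm\ell}$ is a polynomial in $Y$ with holomorphic coefficients. For
$X'\in M_{n,2}(\Z)$ put
\[
\chi(X,X'):=\e\bigl(B(\bm\lambda,\bm\mu')-B(\bm\lambda',\bm\mu)
-B(\bm\lambda',\bm\lambda')-B(\bm\lambda',\bm\mu')-B(\bm\mu',\bm\mu')\bigr).
\]
Let $\Gamma_X$ consist of the $\gamma$ for which $X\gamma-X$ is integral and
$\chi(X,X\gamma-X)=1$. It contains a principal congruence subgroup. The
\emph{elliptic law} for a family $f^X$ is
\begin{equation}\label{eq:ell}
f^{X+X'}=\chi(X,X')\,f^X\qquad\text{for all }X'\in M_{n,2}(\Z).
\end{equation}
Up to a constant, $\phi^X_{i,\bm j}$ is the double slash $\phi_{i,\bm j}\|X$ of
\cite{vI23}. Our signs and powers of $2\pi\ii$ are those dictated by
\eqref{eq:J1} and \eqref{eq:J2}, and differ in places from the ones printed there.

\begin{thm}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\phi$ is a strictly meromorphic quasi-Jacobi form with completion $\Phi$.
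\item All $G^X_{\bm\ell}$ satisfy \eqref{eq:ell}, and
$G^X_{\bm\ell}|_{k+|\bm\ell|}\gamma=G^{X\gamma}_{\bm\ell}$ for all $\gamma\in\SL$.
\item The conditions in {\upshape(ii)} hold for $\bm\ell=\bm0$ and all $X$ having
no row in $\frac1D\Z^2$.
\item All $G^X_{\bm\ell}$ satisfy \eqref{eq:ell} and are almost holomorphic
modular forms of weight $k+|\bm\ell|$ for $\Gamma_X$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $X\gamma=(\bm\lambda^\gamma,\bm\mu^\gamma)$ and
$\bm p=\bm\lambda^\gamma\tau+\bm\mu^\gamma$. Then
$\bm\lambda\,\gamma\tau+\bm\mu=\bm p/\omega$ and
$\bm\lambda=\omega\bm\lambda^\gamma-c\bm p$. Put
$\bm z=\bm p+\frac{\bm t}{2\pi\ii}$ and $\bm\xi=\bm\lambda^\gamma+Y\bm t$, and
consider
\begin{equation}\label{eq:cov}
\Phi^X\bigl(\gamma\tau,\tfrac{\bm t}\omega;\,
\omega^2Y-\tfrac{c\omega}{2\pi\ii}\bigr)=\omega^k\,\Phi^{X\gamma}(\tau,\bm t;Y).
\end{equation}
On the left, $\Phi$ has exactly the arguments on the left of \eqref{eq:J1}. The
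exponential prefactor there is that of $\Phi^{X\gamma}$ times
$\e(-\frac c\omega B(\bm z,\bm z))$. Hence \eqref{eq:cov} is the identity
\eqref{eq:J1} at these values of $\bm z$ and $\bm\xi$. In the same way,
$\Phi^{X+X'}=\chi(X,X')\Phi^X$ is the identity \eqref{eq:J2} at
$\bm z=\bm\lambda\tau+\bm\mu+\frac{\bm t}{2\pi\ii}$,
$\bm\xi=\bm\lambda+Y\bm t$. Comparing coefficients shows that (i) implies (ii),
which contains (iii).

(iii) implies (i): Taking $\bm t=\bm0$, we find that \eqref{eq:J1} and
\eqref{eq:J2} hold with $\bm\xi=\Im\bm z/\Im\tau$ for a dense set of $\bm z$.
Conclude by continuity and algebraic independence.

(ii) implies (iv): Invariance under $\Gamma_X$ is clear. Since
$G^X_{\bm\ell}|\gamma=G^{X\gamma}_{\bm\ell}$, it remains to bound every
$G^X_{\bm\ell}$ at infinity. Take the coefficient of a power of $Y$ in $\Phi^X$,
and multiply it by a power of $t_1\cdots t_n$ so that it becomes holomorphic for
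$\Im\tau>1$ and $\bm t$ in a fixed small polydisc. It is periodic in $\tau$, and
its Fourier coefficients are holomorphic in $\bm t$. By \eqref{eq:growth}, those
of negative index vanish for purely imaginary $\bm t$ with non-zero entries, and
therefore identically. So its Taylor coefficients in $\bm t$ are bounded at
infinity.

(iv) implies (i): The elliptic law gives \eqref{eq:J2} as above. For $X=0$ we
have $\Gamma_X=\SL$. If $L$ is sufficiently divisible, then $\Phi^X=\Phi^0$ for
all $X\in L\,M_{n,2}(\Z)$, so \eqref{eq:cov} holds for these $X$. This gives
\eqref{eq:J1} at $\bm\xi=2\pi\ii Y(\bm z-\bm\mu)$ for all $\bm\mu\in L\Z^n$. As
\eqref{eq:J1} is polynomial in $Y$ and $\bm\xi$, it holds identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
By Lemma~\ref{lem:poles}, Theorem~\ref{thm:equiv} applies. Put $w=k+|\bm\ell|$
and write $G^X_{\bm\ell}=\sum_rf_rY^r$. Then $g^X_{\bm\ell}=f_0$ is quasimodular
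of weight $w$ for $\Gamma_X$ and satisfies \eqref{eq:ell}. Reading off the
coefficient of $Y^r$ in \eqref{eq:PhiX} gives
\begin{equation}\label{eq:delta}
\delta_\tau^r\,g^X_{\bm\ell}=r!\,f_r=\sum_{s=0}^r\frac{r!}{(r-s)!}\,
[\bm t^{\bm\ell}]\Bigl(B(\bm t,\bm t)^{r-s}
\sum_{i+|\bm j|=s}\phi^X_{i,\bm j}\,\bm t^{\bm j}\Bigr).
\end{equation}
This proves (i). With $(x)_r=x(x+1)\cdots(x+r-1)$, the function in (ii) is
\begin{equation}\label{eq:Xi}
\Xi^X_{\bm\ell}:=\sum_{0\le r\le w/2}\frac{(-1)^rD_\tau^rf_r}{(w-r-1)_r}
\quad(w\ne2),\qquad \Xi^X_{\bm\ell}:=f_0-\ee f_1\quad(w=2).
\end{equation}
It inherits \eqref{eq:ell} from the $f_r$. We have $\delta_\tau\ee=1$,
$f_r=0$ for $r>w/2$, and
\[
\delta_\tau D_\tau^rf_r=(r+1)D_\tau^rf_{r+1}+r(w-r-1)D_\tau^{r-1}f_r.
\]
So $\delta_\tau\Xi^X_{\bm\ell}$ telescopes to zero, and $\Xi^X_{\bm\ell}$ is
modular.
\end{proof}

\begin{remark}
Theorem~\ref{thm:equiv} is the counterpart of \cite[Theorem 2.35]{vI23}, which
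also lists the modularity of the $\Xi^X_{\bm\ell}$ as a sufficient condition. For
an arbitrary $\Phi$ that condition needs strengthening: if $B=0$, $k=4$ and
$\Phi=\frac12q+qY$, then every $\Xi^X_{\bm\ell}$ vanishes, but $\frac12q$ is not
quasimodular. It is enough to require, besides \eqref{eq:ell}, that
$G^X_{\bm\ell}$ have degree at most $w/2$ and that \eqref{eq:Xi} be modular for
each $\partial_Y^iG^X_{\bm\ell}$, taken in weight $w-2i$. Indeed, the passage from
a polynomial to this tuple of functions is triangular, hence injective. By fact
(c) and a dimension count, every tuple of modular forms comes from an almost
holomorphic modular form. So condition (iv) holds.
\end{remark}

\end{document}
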